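\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}
  \newtheorem{defn}{Definition}
  \newtheorem{prop}{Proposition}
\theoremstyle{definition}
  \newtheorem{example}{Example}
\theoremstyle{remark}
  \newtheorem{rem}{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\slr}{\mathfrak{sl}(2,\mathbb{R})}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ad}{\on{ad}}
\newcommand{\Tr}{\on{Tr}}
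\newcommand{\Gr}{\on{Gr}}
\newcommand{\GRic}{\on{GRic}}

\title[Generalized Ricci flow and long-time existence on Lie groups]{Generalized Ricci flow, quadratic Lie algebras, and long-time existence on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Using the generalized Ricci tensor of Courant algebroids over a point, we show that the left-invariant generalized Ricci flows on a Lie group, with the 3-form in a given cohomology class, are all immortal if and only if the class is non-zero on every $\su$-subalgebra. We also show that left-invariant pluriclosed flows are immortal on every Lie group.
\end{abstract}
\maketitle

\section{Introduction}
A Riemannian metric $g$ and a closed 3-form $H$ on a manifold define a 2-dimensional $\sigma$-model. At one loop they run according to the generalized Ricci flow
\begin{equation}\label{grf}
\frac{dg}{dt}=-2\on{Ric}_g+\frac12H^2,\qquad \frac{dH}{dt}=-dd^*H,
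\end{equation}
where $H^2_{ij}=H_{ikl}H_j{}^{kl}$. A solution is \emph{immortal} if it exists for all $t\geq0$. The round 3-sphere with an invariant $H$ shows what can happen: for $H=0$ it shrinks to a point in finite time, while any non-zero flux $\int H$ stops the shrinking.

If the manifold is a Lie group $G$ and the data are left-invariant, then \eqref{grf} is an ODE preserving the class $[H]\in H^3(\g)$. Its long-time existence problem asks for which $G$ and $[H]$ all the solutions are immortal. We prove that the 3-sphere is the only obstruction:
\begin{quote}
\emph{All left-invariant solutions in the class $[H]$ are immortal if and only if $H$ restricts to a non-zero 3-form on every subalgebra $\su\subset\g$.}
\end{quote}
This is Theorem \ref{thm:group}; nothing is assumed about $G$. The same problem for the pluriclosed flow, the Hermitian version of \eqref{grf}, has a simpler answer: left-invariant solutions are always immortal (Theorem \ref{thm:pcf}).

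The method comes from \v Severa and Valach \cite{sv}. They defined a Ricci tensor for arbitrary Courant algebroids and showed that it commutes with pullbacks. As a result, one ODE on the generalized metrics of a quadratic Lie algebra $\dd$ governs \eqref{grf} on all the targets related by Poisson--Lie T-duality, and left-invariant flows are a special case. We solve the long-time existence problem for every $\dd$ (Theorem \ref{thm:quad}). The main step is an inequality of systolic type (Theorem \ref{thm:bound}): if the generalized scalar curvature is large, then $\dd$ contains an $\su$ of small level. The generality is used in the proof, which passes through limits, subquotients and double extensions of $\dd$.

Here is what was known. Garcia-Fernandez and Streets \cite[Conjecture 4.14]{gfs} conjectured immortality and convergence to the bi-invariant metric for compact semisimple $G$ with the Cartan 3-form. This case is studied in \cite{fls2,cycn}; the convergence part turned out to be false in general. Fusi, Lafuente and Stanfield \cite{fls} proved immortality for groups diffeomorphic to $\R^n$, where $\g$ contains no $\su$ at all. They also showed that an upper bound on the generalized scalar curvature prevents singularities. For $H=0$ our criterion reduces to results of B\'erard-Bergery \cite{bb} and Lafuente \cite{laf}. The left-invariant pluriclosed flow was known to be immortal for nilpotent and almost abelian groups \cite{efv,al}, then for all groups diffeomorphic to $\R^n$ \cite{fls}, for compact Bismut-flat backgrounds \cite{gfjs}, and for compact quotients carrying a balanced metric \cite{kw}. To our knowledge both problems were open for general groups.

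\section{Quadratic Lie algebras}
This section fixes the notation and recalls what we need from \cite{sv}.

A \emph{quadratic Lie algebra}, or a Courant algebroid over a point, is a finite-dimensional real Lie algebra $\dd$ with an invariant non-degenerate symmetric pairing $\la,\ra$. We encode the bracket in the 3-form $c(x,y,z)=\la[x,y],z\ra$. If $e_i$ and $e^i$ are dual bases, the Killing form is
\begin{equation}\label{killing}
B(x,x)=-\sum_{i,j}c(x,e_i,e_j)\,c(x,e^i,e^j).
\end{equation}
The words ``isometry'' and ``isotropic'', the sign $\perp$, and the adjoint $\dagger$ always refer to $\la,\ra$.

A \emph{generalized metric} is a maximal positive definite subspace $V_+\subset\dd$. Let $V_-=V_+^\perp$ and let $J$ be $\pm1$ on $V_\pm$. The inner product $\GG=\la J\cdot,\cdot\ra$ is positive definite and determines $V_+$, so we use the same name for it. The norm $|\cdot|$ of a tensor is taken with respect to $\GG$, summing over all ordered tuples of indices.

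Let $\Gr(\dd)$ be the space of generalized metrics. A tangent vector to it is a map $P:V_+\to V_-$. It can also be described by the bilinear form $C(u,v)=\la Pu,v\ra$, or by $A=\GG^{-1}\dot\GG$. The metric
$$\|\dot V_+\|^2=2|C|^2=\tfrac14\Tr A^2$$
turns $\Gr(\dd)$ into a complete symmetric space of non-positive curvature.

Over a point, the generalized Ricci tensor of \cite{sv} is
\begin{equation}\label{gric}
\GRic(u,v)=-\sum_{a,b}c(u,a,b)\,c(v,a,b)\qquad(u\in V_+,\ v\in V_-),
\end{equation}
where $a$ and $b$ run through $\GG$-orthonormal bases of $V_+$ and $V_-$ respectively. The corresponding flow on $\Gr(\dd)$ is
\begin{equation}\label{flow}
C=-2\GRic.
\end{equation}

Suppose that $\dd$ acts on a manifold $M$ transitively and with Lagrangian stabilizers. Then $\dd\times M$ is an exact Courant algebroid, and each $V_+\subset\dd$ gives a pair $(g,H)$ on $M$. By \cite[Theorems 2 and 3]{sv}, solutions of \eqref{flow} give solutions of \eqref{grf} up to the inner derivation by a section $\sigma(V_+)$. This section is built naturally from $V_+$ and the trivial connection on $\dd\times M$.

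\begin{example}\label{ex:group}
Let $H_0$ be a closed left-invariant 3-form on a connected Lie group $G$. The left-invariant sections of $(T\oplus T^*)G$, with the bracket twisted by $H_0$, form a quadratic Lie algebra $\dd=\g\oplus\g^*$:
\begin{align*}
\la X+\alpha,Y+\beta\ra&=\alpha(Y)+\beta(X),\\
c(X+\alpha,Y+\beta,Z+\gamma)&=\alpha([Y,Z])+\beta([Z,X])+\gamma([X,Y])+H_0(X,Y,Z).
\end{align*}
Its pullback to $M=G$ is $(T\oplus T^*)G$. Generalized metrics in $\dd$ are graphs of bilinear forms $g+b$, with $g$ positive definite and $b$ skew, and $H=H_0+db$. Thus \eqref{grf}, with its second equation written as $\dot b=-d^*H$, is also a flow on $\Gr(\dd)$.
\end{example}

\begin{prop}\label{prop:gauge}
In Example \ref{ex:group}, the solutions of \eqref{grf} and \eqref{flow} with a common initial value have the same maximal interval of existence.
\end{prop}
\begin{proof}
By naturality, $\sigma(V_+)$ is left-invariant, so it lies in $\dd$. Inner automorphisms of $\dd$ come from automorphisms of the Courant algebroid $\dd\times G$ preserving the trivial connection, so $\sigma:\Gr(\dd)\to\dd$ is equivariant under them. The two vector fields on $\Gr(\dd)$ are therefore invariant under inner automorphisms, and they differ by the action of $\ad\sigma(V_+)$. If $V_+(t)$ is an integral curve of one of them, then $\Psi(t)V_+(t)$ is an integral curve of the other, where $\Psi$ solves the linear equation $\dot\Psi=\pm\Psi\ad\sigma(V_+(t))$ with $\Psi(0)=1$.
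\end{proof}

\begin{defn}
A \emph{triple} in a Lie algebra consists of non-zero elements $X_1,X_2,X_3$ with $[X_1,X_2]=X_3$, $[X_2,X_3]=X_1$, $[X_3,X_1]=X_2$. In a quadratic Lie algebra, its \emph{level} is
$$k=c(X_1,X_2,X_3)=\la X_i,X_i\ra\qquad(i=1,2,3).$$
We denote by $\ell(\dd)\in[0,\infty]$ the infimum of $|k|$ over all triples.
\end{defn}
A triple spans a copy of $\su$, which is isotropic exactly when $k=0$.

\begin{prop}\label{prop:levels}
Only finitely many levels occur in a given $\dd$. In Example \ref{ex:group} they are the numbers $-2H_0(X_1,X_2,X_3)$, where $(X_i)$ runs through the triples in $\g$.
\end{prop}
\begin{proof}
Homomorphisms $\su\to\dd$ form a real algebraic set. It has finitely many components, each connected by piecewise smooth paths. The velocity of such a path is a 1-cocycle, hence a coboundary by Whitehead's lemma, so the level is constant along the path.

In Example \ref{ex:group}, $\g^*$ is an abelian ideal. Triples in $\dd$ thus project to triples in $\g$, and every triple in $\g$ lifts by Levi's theorem. For a triple $X_i+\alpha_i$ we have $k=2\alpha_i(X_i)$ for each $i$, and also $k=\sum_i\alpha_i(X_i)+H_0(X_1,X_2,X_3)$. The formula follows.
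\end{proof}

\section{Generalized scalar curvature}
\begin{defn}
The \emph{generalized scalar curvature} of $\GG\in\Gr(\dd)$ is
$$S=S(c,\GG)=-\tfrac1{12}|c|^2-\tfrac14\Tr_\GG B.$$
\end{defn}
In Example \ref{ex:group}, the usual formula for the scalar curvature of a left-invariant metric gives
\begin{equation}\label{S-group}
S=\on{scal}_g-\tfrac1{12}|H|^2+|\Tr\ad_\g|_g^2.
\end{equation}
The gradient property below is known, see \cite{sv2,fls2}. We prove it in order to fix the constants.

\begin{prop}\label{prop:grad}
The flow \eqref{flow} is the upward gradient flow of $S$. A maximal solution along which $S$ is bounded above is immortal.
\end{prop}
\begin{proof}
Let $c_{++-}$ be the restriction of $c$ to $V_+\times V_+\times V_-$, and similarly for other signs. From \eqref{killing} we get
\begin{equation}\label{S-pm}
\begin{split}
S&=\tfrac16\bigl(|c_{+++}|^2+|c_{---}|^2\bigr)-\tfrac12\bigl(|c_{++-}|^2+|c_{+--}|^2\bigr)\\
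&=\tfrac13|c_{+++}|^2-|c_{++-}|^2-\tfrac16\la c,c\ra,
\end{split}
\end{equation}
where $\la c,c\ra=|c_{+++}|^2-3|c_{++-}|^2+3|c_{+--}|^2-|c_{---}|^2$ does not depend on $V_+$.

Under a deformation $C$, orthonormal basis vectors $u\in V_+$ and $v\in V_-$ move by $\dot u=-\sum_vC(u,v)v$ and $\dot v=-\sum_uC(u,v)u$. In the derivative of \eqref{S-pm} the terms containing $c_{+++}$ cancel, and we are left with
$$\dot S=-4\sum_{u,v}C(u,v)\GRic(u,v).$$
So the gradient is $-2\GRic$. Along the flow $\dot S=\|\dot V_+\|^2$, and the length of the solution on $[0,t]$ is at most $\sqrt{t\,(S(t)-S(0))}$. Completeness of $\Gr(\dd)$ finishes the proof.
\end{proof}

The next two propositions are quadratic analogues of classical facts about left-invariant metrics, see Milnor \cite{mil} and B\'erard-Bergery \cite{bb}.

Let $\dd$ be solvable with nilradical $\fn$, and let $\fz=\fn^\perp$. Since $\fn$ contains both $[\dd,\dd]$ and the center $[\dd,\dd]^\perp$, the subspace $\fz$ is central and isotropic. A generalized metric gives a $\GG$-orthogonal splitting
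\begin{equation}\label{split}
\dd=\fa\oplus\fm\oplus\fz,\qquad\fa=J\fz,\quad\fm=(\fa\oplus\fz)^\perp\cong\fn/\fz.
\end{equation}
For $x\in\fa$ let $D_x$ be the operator on $\fm\cong\fn/\fz$ induced by $\ad x$. The superscript ``sym'' denotes the $\GG$-symmetric part of an operator.

\begin{prop}\label{prop:solv}
If $\dd$ is solvable and $x_i$ is an orthonormal basis of $\fa$, then
\begin{equation}\label{S-solv}
S=-\tfrac1{12}|c_{\fa\fa\fa}|^2-\tfrac14|c_{\fa\fa\fm}|^2-\tfrac12\sum_i|D_{x_i}^{\rm sym}|^2-\tfrac1{12}|c_{\fm\fm\fm}|^2\leq0.
\end{equation}
If $S=0$, then $c$ has only components of type $\fa\fm\fm$, and the operators $\ad x=D_x$ ($x\in\fa$) are $\GG$-skew and commute.
\end{prop}
\begin{proof}
The form $c$ vanishes when an argument is in $\fz$, and $B$ vanishes on $\fn$. By \eqref{killing}, $B(x,x)=\Tr D_x^2$ for $x\in\fa$. Now use $|D|^2+\Tr D^2=2|D^{\rm sym}|^2$. If $S=0$, all four terms vanish, and in particular $[\fa,\fa]=0$.
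\end{proof}

The only simple real Lie algebra without triples is $\slr$. So if $\dd$ has no triples and is not solvable, there is a surjective homomorphism $\pi:\dd\to\slr$.

\begin{prop}\label{prop:neg}
If $\dd$ has no triples then $S\leq0$. If moreover $\pi:\dd\to\slr$ is a surjective homomorphism and $\ad\pi(w)$ has a real eigenvalue $r\neq0$, then $S\leq-r^2/|w|^2$.
\end{prop}
\begin{proof}
We use induction on $\dim\dd$. The solvable case is Proposition \ref{prop:solv}, so let $\pi$ and $w$ be given. Let $\fq$ be the preimage of a Borel subalgebra containing $\pi(w)$. It has codimension one, and it acts on the line $\fq^\perp$ by a character $\chi$ with $\chi(w)=\pm r$. As $\chi\neq0$, this line is isotropic. Thus $\dd'=\fq/\fq^\perp$ is a quadratic Lie algebra, and it has no triples by Levi's theorem.

Let $n\in\fq^\perp$ be a unit vector and let $m=Jn$. Identify $\dd'$ with $\{n,m\}^\perp$, which inherits a generalized metric, and use primes for the objects belonging to $\dd'$. For $y,z\in\dd'$ we have $c(n,y,z)=0$ and $c(y,n,m)=\chi(y)$. Write $c(m,y,z)=\la Dy,z\ra$. Then
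\begin{gather*}
|c|^2=|c'|^2+3|D|^2+6|\chi|^2,\\
B(y,y)=B'(y,y)+2\chi(y)^2,\qquad B(n,n)=0,\qquad B(m,m)=\Tr D^2.
\end{gather*}
Hence $S=S'-\frac12|D^{\rm sym}|^2-|\chi|^2\leq-|\chi|^2\leq-r^2/|w|^2$.
\end{proof}

\section{An upper bound for the scalar curvature}
\begin{thm}\label{thm:bound}
For every $N$ there is a constant $C_N$ with the following property. If a generalized metric in an $N$-dimensional quadratic Lie algebra has $S>0$, then the algebra contains a triple whose level satisfies $|k|\leq C_N/S$.
\end{thm}

We shall fix the metric, vary the bracket as in \cite{lau}, and pass to a limit. That subalgebras control the supremum of the scalar curvature is an idea of Wang and Ziller \cite{wz}, in the setting of compact homogeneous spaces. The difficulty is that $|c|^2$ may be much larger than $S$, as for a Berger sphere with short fibres. The limit then sees only a torus of fast rotations. (Such tori are familiar from collapsed homogeneous Ricci flows \cite{bl,kps}.) We will make the torus an exact symmetry without decreasing $S$, remove it from $c$, and repeat. For the removal we need the following notion, a linear version of the dressing cosets treated in \cite{sv2}.

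Let $E$ be a vector space with a non-degenerate symmetric pairing, on which a compact connected group $K$ acts by isometries. Write $\theta_X$ for the action of $X\in\fk$. The space $\hat E=\fk\oplus E\oplus\fk^*$ has a natural pairing, with $\fk$ and $\fk^*$ isotropic, and a natural action of $K$.

\begin{defn}
A \emph{$K$-model} is a 3-form $c$ making $\hat E$ a quadratic Lie algebra in which $\ad X$, for $X\in\fk$, is the natural action. Its \emph{reduced scalar curvature} at a $K$-invariant generalized metric $\GG$ in $E$ is
$$s(c,\GG)=-\tfrac1{12}\bigl|c|_E\bigr|^2-\tfrac14\Tr_\GG(B|_E),$$
where $B$ is the Killing form of $\hat E$.
\end{defn}
For $K=1$ these are just quadratic Lie algebras, and $s=S$. In general we decompose
$$c=c_0+c_1+c_2+c_3+c_4.$$
Here $c_0$ consists of the components with an argument in $\fk$. They are of types $\fk EE$ and $\fk\fk\fk^*$ and are the same for all models. For $j\geq1$, $c_j$ has $j-1$ arguments in $\fk^*$ and the others in $E$. By \eqref{killing}, $s$ is the sum of a quadratic form in $c_1$ and a linear form in $c_2$.

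Fix an invariant inner product $(\,,)$ on $\fk$, with an orthonormal basis $X_i$. For $y>0$ let $\GG_y=y(\,,)\oplus\GG\oplus y^{-1}(\,,)$, a generalized metric in $\hat E$. We have
\begin{equation}\label{BX}
B(X,X)=-|\theta_X|^2-2|\ad_\fk X|^2\qquad(X\in\fk),
\end{equation}
and collecting the powers of $y$ gives
\begin{equation}\label{expand}
S(c,\GG_y)=\frac1{4y}\sum_i|\ad_\fk X_i|^2+s(c,\GG)+yF(y,c,\GG),
\end{equation}
with $F$ polynomial in $y$ and $c$, and smooth in $\GG$.

Let $U$ be the group of $K$-equivariant isometries of $\hat E$ which are the identity on $\fk$ and on $\fk^\perp/\fk=E$. It acts simply transitively on the $K$-invariant isotropic complements of $\fk^\perp$.

\begin{prop}\label{prop:inv}
Let $h$ be a $K$-equivariant isometry of $\hat E$ fixing $\fk$ pointwise, and let $\bar h$ be the induced isometry of $E$. If $c$ is a $K$-model, so is $h^*c$, and
$$s(h^*c,\bar h^*\GG)=s(c,\GG).$$
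\end{prop}
\begin{proof}
The first claim is clear, and so is the second one for $h=1\oplus\bar h\oplus1$. We may thus suppose $h\in U$. Then $he=e+\alpha e$ for $e\in E$, with $\alpha:E\to\fk$ equivariant, and
\begin{equation}\label{tau}
(h^*c)_1=c_1+\tau,\qquad\tau(x,y,z)=\la\theta_{\alpha x}y,z\ra+\text{cyclic}.
\end{equation}
Let $e$ run through an orthonormal basis of $E$. The diagonal blocks of $\ad e$ on $\fk$ and $\fk^*$ vanish, and $\theta_{\alpha e}$ is $\GG$-skew. Therefore
$$\GG(c_1,\tau)=-3\sum_eB(e,\alpha e).$$
Let $v:\fk\to E$ be the adjoint of $\alpha$ for $(\,,)$ and $\GG$. It is equivariant, so
\begin{align*}
|\tau|^2&=3\sum_e|\theta_{\alpha e}|^2-6\sum_{i,j}\GG(\theta_{X_i}vX_j,\theta_{X_j}vX_i)\\
&=3\sum_e|\theta_{\alpha e}|^2+6\sum_{i,j}\bigl|v[X_i,X_j]\bigr|^2=-3\sum_eB(\alpha e,\alpha e)
\end{align*}
by \eqref{BX}. The Killing form of $h^*c$ takes the value $B(e+\alpha e,e+\alpha e)$ on $e$. The changes in the two terms of $s$ thus cancel.
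\end{proof}

For the rest of this section we fix $E$ and $\GG$, and we write $s(c)=s(c,\GG)$. The group $K$ will be a torus $T\subset O(V_+)\times O(V_-)$.

\begin{prop}\label{prop:flat}
Let $c$ be a $T$-model without triples such that $s(c)\geq0$. After acting by an element of $U$ we have $c=c_0+c_1$, where $(E,c_1)$ is a solvable quadratic Lie algebra with $S(c_1,\GG)=0$.

Split this algebra as in \eqref{split}. Then $T$ fixes $\fa\oplus\fz$ pointwise, and the closure $T'$ of $T\exp(\ad\fa)$ is a torus in $O(V_+)\times O(V_-)$ preserving $c$. If $T'=T$, then $c$ is in the $U$-orbit of $c_0$.
\end{prop}
Here and below $T'$ acts trivially on $\ft\oplus\ft^*$.
\begin{proof}
Suppose that $\hat E$ is not solvable, and take a surjection $\pi:\hat E\to\slr$. The space $\ft^\perp$ contains $[\ft,\hat E]$ and $[\hat E^T,\hat E^T]$. If $\pi(X)\neq0$ for some $X\in\ft$, then $\pi(X)$ is elliptic, and $\pi[X,\hat E]$ contains hyperbolic elements. If $\pi(\ft)=0$, then $\pi$ maps $\hat E^T$, and hence $[\hat E^T,\hat E^T]$, onto $\slr$. In both cases there is $w\in\ft^\perp=\ft\oplus E$ with $\pi(w)$ hyperbolic. The $\GG_y$-norm of $w$ stays bounded as $y\to0$. Proposition \ref{prop:neg} and \eqref{expand} then give $s(c)<0$, a contradiction.

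So $\hat E$ is solvable. Its nilradical $\hat\fn$ meets $\ft$ trivially, since $\ft$ acts faithfully by semisimple operators. The central isotropic subspace $\hat\fn^\perp$ therefore contains a complement of $\ft^\perp$. Acting by $U$, we make this complement equal to $\ft^*$. Then $c_2=c_3=c_4=0$, and $c_1$ is the bracket of the solvable subquotient $(\ft^*)^\perp/\ft^*=E$. We have $S(c_1,\GG)=s(c)\geq0$, so $S(c_1,\GG)=0$ by Proposition \ref{prop:solv}.

The torus $T$ acts on $(E,c_1)$ by automorphisms preserving $\GG$, so it preserves $\fa$. Derivations of a solvable Lie algebra take values in the nilradical. Hence $T$ fixes $\fa$, and also $\fz=J\fa$. It follows that $T$ commutes with $\ad\fa$, and $T'$ is a torus preserving $c$.

If $T'=T$, there is a linear map $\alpha:E\to\ft$ vanishing on $\fn$ with $\theta_{\alpha x}=-\ad x$ for $x\in\fa$. Define $h\in U$ by $he=e+\alpha e$ on $E$ and $h\xi=\xi-\alpha^\dagger\xi$ on $\ft^*$. It is an isometry because $\alpha^\dagger\xi\in\fz$. The space $h(\ft^*)$ is central, and $\tau=-c_1$ in \eqref{tau}. Thus $h^*c=c_0$.
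\end{proof}

The symmetry $T'$ of such a model can be imposed on nearby models at no cost:

\begin{prop}\label{prop:sym}
Let $c=c_0+c_1$ and $T'$ be as in Proposition \ref{prop:flat}, and let $c^\nu\to c$ be a sequence of $T$-models. For large $\nu$ there is a $T'$-invariant $T$-model $\tilde c^\nu$, isomorphic to $c^\nu$ as a quadratic Lie algebra, with $s(\tilde c^\nu)\geq s(c^\nu)$.
\end{prop}
We postpone the proof to Appendix \ref{appendix}.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
There are finitely many triples $(E,\la,\ra,\GG)$ of dimension $N$ up to isomorphism, so we fix one. Call a torus $T\subset O(V_+)\times O(V_-)$ \emph{bad} if there are $T$-models $c^\nu$ with
$$s(c^\nu)>0,\qquad s(c^\nu)\,\ell(c^\nu)\to\infty.$$
The value $\ell=\infty$ is allowed. We need to show that $T=1$ is not bad. Otherwise, choose a bad torus $T$ of maximal dimension.

\emph{Normalization.} Set $[c]=\sum_{j=1}^4|c_j|^{1/j}$, with the norms given by $\GG_1$, and $\Lambda(c)=\inf_{h\in U}[h^*c]$. By Proposition \ref{prop:inv}, $|s(c)|\leq\mathrm{const}\cdot\Lambda(c)^2$. In particular $\Lambda(c^\nu)>0$.

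For $\lambda>0$ let $\delta_\lambda$ be the isometry $\lambda^{-1}\oplus1\oplus\lambda$ of $\ft\oplus E\oplus\ft^*$. It normalizes $U$. The map $c\mapsto\lambda\delta_\lambda^*c$ takes models to models and multiplies $c_j$ by $\lambda^j$. It multiplies $\Lambda$ by $\lambda$, $s$ by $\lambda^2$, and $\ell$ by $\lambda^{-2}$. We may therefore assume that $\Lambda(c^\nu)=1$, that $[c^\nu]\leq2$, and that $c^\nu$ converges to a $T$-model $c$. Then $s(c)\geq0$, and $[h^*c]\geq1$ for all $h\in U$. Since $s(c^\nu)$ is bounded, $\ell(c^\nu)\to\infty$.

\emph{The limit has no triples.} This is the stability of semisimple subalgebras \cite{pr}, whose proof we recall. Let $f:\su\to(\hat E,c)$ be a non-zero homomorphism, and fix a complement $Q$ of the 2-cocycles in the 2-cochains of $\su$ with values in $\hat E$. All 2-cocycles are coboundaries. By the implicit function theorem there are linear maps $f^\nu\to f$ whose defect $[f^\nu\cdot,f^\nu\cdot]_{c^\nu}-f^\nu[\cdot,\cdot]$ lies in $Q$. By the Jacobi identity, the defect is killed by the Chevalley--Eilenberg operator built from $f^\nu$ and $c^\nu$. For large $\nu$ this operator is injective on $Q$, so $f^\nu$ is a homomorphism. The levels of the resulting triples are bounded, contradicting $\ell(c^\nu)\to\infty$.

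\emph{A larger bad torus.} We can now apply Proposition \ref{prop:flat}, acting on all $c^\nu$ by the same element of $U$ as on $c$. As $c$ is not in the orbit of $c_0$, we get $\dim T'>\dim T$. Let $\tilde c^\nu$ be given by Proposition \ref{prop:sym}.

Write $\ft'=\ft\oplus\fr$. The abelian algebra $\fr$ acts on $(\hat E,\tilde c^\nu)$ by skew derivations, so we can form the double extension $\fr\oplus\hat E\oplus\fr^*$ \cite{mr}. Its 3-form is $\tilde c^\nu$ together with the components $\la\theta_Xe,e'\ra$, where $X\in\fr$ and $e,e'\in E$. It is a $T'$-model with the same $s$ as $\tilde c^\nu$. Any triple in it lies in the ideal $\hat E\oplus\fr^*$, and projects to a triple in $\hat E$ of the same level. So $\ell$ has not decreased and $T'$ is bad, contrary to the choice of $T$.
\end{proof}

\section{Flux through 3-spheres prevents singularities}
\begin{thm}\label{thm:quad}
For a quadratic Lie algebra $\dd$ the following are equivalent:
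\begin{enumerate}
\item[(a)] $\dd$ has no isotropic subalgebra isomorphic to $\su$;
\item[(b)] $S$ is bounded above on $\Gr(\dd)$;
\item[(c)] every maximal solution of \eqref{flow} is immortal.
\end{enumerate}
\end{thm}
\begin{proof}
If (a) holds, then $\ell(\dd)>0$ by Proposition \ref{prop:levels}, and $S\leq C_N/\ell(\dd)$ by Theorem \ref{thm:bound}. Proposition \ref{prop:grad} shows that (b) implies (c).

It remains to construct a singular solution when $\dd$ contains a triple of level zero. Let $\fk$ be its span, and let the triple be orthonormal for $(\,,)$. The group $K=SU(2)$ acts on $\dd$ by automorphisms and, being compact, fixes some generalized metric. This gives an invariant splitting $\dd=\fk\oplus E\oplus\fk^*$ with $\fk^*=J\fk$, so $c$ is a $K$-model. The flow preserves the submanifold $\Gr(\dd)^K$ and restricts there to the gradient flow of $S$.

As $(\bigwedge^2\fk)^K=0$, the group $U$ is abelian and consists of the maps $h_\alpha=\exp(\alpha-\alpha^\dagger)$ with $\alpha\in\on{Hom}_K(E,\fk)$. An invariant generalized metric is determined by its restriction to $\fk$, by the complement $J\fk$ of $\fk^\perp$, and by the induced metric in $\fk^\perp/\fk$. So it is uniquely of the form $(h_\alpha^{-1})^*\GG_y$, with $y>0$ and $\GG\in\Gr(E)^K$. In these coordinates the metric $\frac14\Tr A^2$ is
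$$\frac32\frac{dy^2}{y^2}+y\,|d\alpha|^2+\|d\GG\|^2,$$
where $|d\alpha|$ is computed with $(\,,)$ and $\GG$. By \eqref{expand} and Proposition \ref{prop:inv},
$$S=\frac3{2y}+s(c,\GG)+yF,\qquad F=F(y,h_\alpha^*c,\GG).$$
The gradient flow thus reads
$$\dot y=-1+\tfrac23y^2\partial_y(yF),\qquad\dot\alpha=\on{grad}_\alpha F,\qquad\dot\GG=\on{grad}_\GG(s+yF).$$
This system extends smoothly across $y=0$, where $\dot y=-1$. A trajectory through a point with $y=0$ gives a solution of \eqref{flow} along which $S\to\infty$ in finite time.
\end{proof}

\begin{thm}\label{thm:group}
Let $G$ be a connected Lie group and $H_0$ a closed left-invariant 3-form. The left-invariant solutions of \eqref{grf} with $[H]=[H_0]\in H^3(\g)$ are all immortal if and only if $H_0$ is non-zero on every subalgebra of $\g$ isomorphic to $\su$. In that case every left-invariant pair $(g,H)$ in this class satisfies
$$\on{scal}_g-\tfrac1{12}|H|^2\leq\frac{C}{\inf|H_0(X_1,X_2,X_3)|},$$
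where the infimum is over the triples in $\g$ and $C$ depends only on $\dim G$.
\end{thm}
\begin{proof}
Apply Theorem \ref{thm:quad} to Example \ref{ex:group}, using Propositions \ref{prop:gauge} and \ref{prop:levels}. The estimate follows from Theorem \ref{thm:bound} and \eqref{S-group}.
\end{proof}

\begin{rem}
The argument of Proposition \ref{prop:levels} shows that triples define only finitely many linear forms on $H^3(\g)$. None of them is zero, since the Cartan 3-form of the Killing form of $\g$ is negative on every triple. The classes containing a singular flow thus form a finite union of hyperplanes. On $SL(n,\R)$, for example, every non-zero class contains only immortal flows.
\end{rem}

\begin{example}
Let $G=SU(2)\times SU(2)$, and let $H_0$ take the values $k_1$ and $k_2$ on the triples of the two factors. All flows are immortal exactly when $k_1k_2(k_1+k_2)\neq0$. For $k_1=-k_2\neq0$ the class contains a stationary solution, namely a product of round spheres. It also contains singular solutions, because of the diagonal $\su$.
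\end{example}

\begin{rem}
By the pullback theorem of \cite{sv}, condition (a) gives immortal solutions of \eqref{grf}, up to inner derivations, on all the Poisson--Lie dual targets of $\dd$. These are usually not homogeneous. The condition holds, for instance, for the Drinfeld double of a Borel subalgebra of a split simple Lie algebra. This double is the sum of the simple algebra, with its Killing form, and an abelian ideal.
\end{rem}

\begin{rem}
We do not determine which initial values lead to a singularity when (a) fails, and we do not treat homogeneous spaces with non-trivial isotropy. The constant $C_N$ comes from a compactness argument and is not explicit.
\end{rem}

\section{The pluriclosed flow is immortal on every Lie group}
A complex structure rules out singularities with no assumption on the levels. We extend $\la,\ra$ and $c$ complex multilinearly.

\begin{prop}\label{prop:n2}
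Let $V_+$ be a generalized metric in a quadratic Lie algebra $\dd$. Suppose that $V_+\otimes\CC=L\oplus\bar L$ for an isotropic subalgebra $L\subset\dd\otimes\CC$. Then the solution of \eqref{flow} starting at $V_+$ is immortal.
\end{prop}
The element $\mu$ below is the ``D-term'' of \cite{adg}. That the pluriclosed flow moves $L$ by complex gauge transformations is in the spirit of \cite{gfjs}. The point of the proof is the monotonicity of $|\kappa|$.
\begin{proof}
Choose a basis $e_j$ of $L$ with $\la e_j,\bar e_k\ra=\delta_{jk}$, and set
$$\mu=i\sum_j[e_j,\bar e_j]\in\dd.$$
For $x\in L$ and any $v$, the Jacobi identity gives
$$-i\,c(x,v,\mu)=\sum_j\la[x,e_j],[v,\bar e_j]\ra-\sum_j\la[x,\bar e_j],[v,e_j]\ra.$$
Expand both pairings using $e_k$, $\bar e_k$ and an orthonormal basis $b$ of $V_-$. Since $[x,e_j]\in L$, the first sum is $\sum c(x,e_j,\bar e_k)c(v,\bar e_j,e_k)$, and it cancels against a part of the second one. We obtain
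\begin{equation}\label{star}
-i\,c(x,v,\mu)=\sum_{j,b}c(x,\bar e_j,b)\,c(v,e_j,b)-\sum_{j,k}c(x,\bar e_j,\bar e_k)\,c(v,e_j,e_k).
\end{equation}

For $v\in V_-$ the last sum vanishes. As $c(x,e_j,b)=0$, comparison with \eqref{gric} gives $\GRic(x,v)=i\la[\mu,x],v\ra$. Let $L_t=\Psi_tL$, where
$$\dot\Psi_t=-2i\ad\mu(L_t)\,\Psi_t,\qquad\Psi_0=1.$$
The maps $\Psi_t$ are automorphisms of the quadratic Lie algebra $\dd\otimes\CC$. So $L_t$ remains an isotropic subalgebra, and the real part of $L_t\oplus\bar L_t$ is the solution $V_+(t)$ of \eqref{flow}. The maximal isotropic subspaces of $V_+\otimes\CC$ form a compact set, so $L_t$ exists as long as $V_+(t)$ does.

For $x=\Psi_tx_0$ with $x_0\in L$, equation \eqref{star} with $v=\bar x$ gives
\begin{equation}\label{herm}
\frac d{dt}\la x,\bar x\ra=-4i\,c(x,\bar x,\mu)=4\sum_{j,b}|c(x,\bar e_j,b)|^2-4\sum_{j,k}|c(\bar x,e_j,e_k)|^2.
\end{equation}
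Consider the character
$$\kappa_t(x)=\Tr(\ad x|_{L_t})=-i\la x,\mu\ra$$
of $L_t$, and write $\kappa_t=\la\cdot,\bar z\ra$ with $z\in L_t$. Since $\kappa_t\circ\Psi_t=\kappa_0$, the derivative of $|\kappa_t|^2$ is minus the right-hand side of \eqref{herm} at $x=z$. A character vanishes on brackets, so $c(\bar z,e_j,e_k)=0$. Hence $|\kappa_t|$ is non-increasing.

Finally, put $x=e_l$ and $v=\bar e_l$ in \eqref{star} and sum over $l$. This yields
$$\la\mu,\mu\ra=\tfrac16|c_{+++}|^2-\tfrac12|c_{++-}|^2.$$
If $\mu_+$ is the $V_+$-component of $\mu$, then \eqref{S-pm} gives
$$S+\tfrac16\la c,c\ra=2\la\mu,\mu\ra\leq2|\mu_+|^2=4|\kappa_t|^2\leq4|\kappa_0|^2,$$
and Proposition \ref{prop:grad} applies.
\end{proof}

A Hermitian metric with fundamental form $\omega$ is \emph{pluriclosed} if $dd^c\omega=0$. We normalize the \emph{pluriclosed flow} as $\dot\omega=-2\rho_B^{1,1}$, where $\rho_B$ is the Ricci form of the Bismut connection.

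\begin{thm}\label{thm:pcf}
On a Lie group with a left-invariant complex structure, the left-invariant pluriclosed flow starting at any left-invariant pluriclosed metric is immortal.
\end{thm}
\begin{proof}
For a suitable sign in $H=\pm d^c\omega$, the lift of $T^{1,0}G$ to $V_+\otimes\CC$ is closed under the $H$-twisted Courant bracket \cite{gua}. Its left-invariant sections form a subalgebra $L$ as in Proposition \ref{prop:n2}. By Proposition \ref{prop:gauge}, the solution of \eqref{grf} with the initial value $(g,H)$ is therefore immortal.

By \cite[Section 6]{st}, along the pluriclosed flow the pair $(g,H)$ satisfies \eqref{grf} up to the Lie derivative along a multiple of the Lee vector field. This vector field is left-invariant, so the two solutions differ by inner automorphisms of $\g$. Suppose the maximal time of the pluriclosed flow were finite. Up to that time, the structure constants of $\g$ in $g(t)$-unitary frames would stay bounded. The form $\rho_B$ is quadratic in these constants, so $|\dot\omega|_{g(t)}$ would be bounded too. Then $\omega(t)$ would converge to a positive form and the solution would extend, a contradiction.
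\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:sym}}\label{appendix}
We first make the brackets $T'$-invariant, at the price of moving the metric. Then we make the metric invariant.

\emph{The brackets.} Let $\Delta$ be the set of weights of $T'$ on $\hat E\otimes\CC$. We map $\ft\oplus\fa$ to $\ft'$ by $\ad$. The image generates a dense subgroup of $T'$. So we can choose $x\in\ft\oplus\fa$ on which no non-zero form $\chi_1+\chi_2-\chi_3$, with $\chi_i\in\Delta\cup\{0\}$, vanishes.

The operator $\ad_{c^\nu}x$ is a real skew derivation of $(\hat E,c^\nu)$, and it converges to $\ad_cx$. For large $\nu$ and $\chi\in\Delta$, let $\hat E^\nu_\chi$ be the sum of its generalized eigenspaces with eigenvalues close to $i\chi(x)$. Put $\hat E^\nu_\chi=0$ for $\chi\notin\Delta$. By the choice of $x$,
$$[\hat E^\nu_\chi,\hat E^\nu_{\chi'}]_{c^\nu}\subset\hat E^\nu_{\chi+\chi'},\qquad
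\la\hat E^\nu_\chi,\hat E^\nu_{\chi'}\ra=0\ \text{ if }\chi+\chi'\neq0,\qquad
\overline{\hat E^\nu_\chi}=\hat E^\nu_{-\chi}.$$
This grading defines an action $\rho_\nu$ of $T'$ by automorphisms of the quadratic Lie algebra $(\hat E,c^\nu)$. The spectral projections converge, so $\rho_\nu$ converges uniformly to the original action $\rho$.

Since $T$ fixes $x$, the operator $\ad_{c^\nu}x$ kills $\ft$ and commutes with $\rho(T)$. Thus $\rho_\nu$ fixes $\ft$ pointwise and commutes with $\rho(T)$. Set
$$q_\nu=\int_{T'}\rho_\nu(\gamma)\rho(\gamma)^{-1}d\gamma,\qquad h_\nu=q_\nu(q_\nu^\dagger q_\nu)^{-1/2}.$$
Here $q_\nu\to1$, and the square root is given by the power series. Then $h_\nu$ is a $T$-equivariant isometry fixing $\ft$ pointwise, $h_\nu\to1$, and $h_\nu\rho=\rho_\nu h_\nu$. The $T$-models $\check c^\nu=h_\nu^*c^\nu$ are therefore $T'$-invariant and converge to $c$.

On $\mathcal M=\Gr(E)^T$ consider the functions
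$$f_\nu=s(\check c^\nu,\cdot),\qquad f=s(c,\cdot)=S(c_1,\cdot).$$
They are $T'$-invariant, and $f_\nu\to f$ locally with all derivatives. By Proposition \ref{prop:inv},
$$s(c^\nu)=f_\nu(\GG^\nu),\qquad\GG^\nu:=\bar h_\nu^*\GG\to\GG.$$

\emph{The Hessian of $f$.} Let $W$ be the $\GG$-orthogonal complement of $E^{T'}$ in $E^T$. It is contained in $\fm$. Split $T_\GG\mathcal M=P_0\oplus P_1$, where $P_0$ is the $T'$-fixed part and $P_1$ is its invariant complement.

A generalized metric $\GG'$ in $E$, with involution $J'$, is determined by three pieces of data. The first is its restriction to $\fz$. The second is the induced metric $\GG(e^A\cdot,\cdot)$ in $\fn/\fz\cong\fm$. The third is the isotropic complement $J'\fz$ of $\fn$, which is the graph of a map $\lambda+\zeta:\fa\to\fm\oplus\fz$. Isotropy expresses the symmetric part of $\zeta\in\fa^*\otimes\fa^*$ in terms of $\lambda$. The skew part of $\zeta$ and the restriction to $\fz$ are fixed by $T'$. So the vectors of $P_1$ are described by $(\lambda,A)$, where $\lambda$ has values in $W$, and $A$ commutes with $T$ and has no $T'$-fixed component.

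Write $D_i=D_{x_i}$. Formula \eqref{S-solv}, applied to $\GG'$, gives
$$f=-\tfrac14\sum_{i,j}|D_i\lambda x_j-D_j\lambda x_i|^2-\tfrac18\sum_i\bigl|[A,D_i]\bigr|^2+(\text{terms of order}\geq3).$$
The Hessian at $\GG$ is thus negative semi-definite. Let $(\lambda,A)\in P_1$ be in its kernel. Then $A$ commutes with $T'$, so $A=0$. The operator $\sum_iD_i^2$ is invertible on $W$, and $D_i\lambda x_j=D_j\lambda x_i$ implies
$$\lambda x_j=D_jw,\qquad w=\Bigl(\sum_iD_i^2\Bigr)^{-1}\sum_iD_i\lambda x_i\in W.$$
Hence the kernel in $P_1$ consists of the variations of $\GG$ by the inner derivations $\ad w$ with $w\in W$. Different $w$ give different variations. Let $P_2$ be a $T'$-invariant complement of this kernel in $P_1$. The Hessian is negative definite on $P_2$.

\emph{The metric.} For $w\in W$, the automorphism $\exp(\ad_{\check c^\nu}w)$ commutes with $T$ and fixes $\ft$ pointwise. By Proposition \ref{prop:inv}, the induced isometry $\phi_\nu(w)$ of $E$ preserves $f_\nu$. Consider the maps
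$$W\oplus P_0\oplus P_2\to\mathcal M,\qquad(w,p_0,p_2)\mapsto\phi_\nu(w)^*\exp_\GG(p_0+p_2).$$
They send $0$ to $\GG$. By the previous step, they converge smoothly to a map which is a local diffeomorphism at $0$. So for large $\nu$, the point $\GG^\nu$ is the image of some $(w^\nu,p_0^\nu,p_2^\nu)\to0$.

For large $\nu$, the function $f_\nu(\exp_\GG(p_0+p_2))$ is concave in $p_2$ on a fixed convex neighborhood of $0$. Its derivative in $p_2$ at $p_2=0$ is a $T'$-invariant linear form on $P_2$, so it vanishes. Therefore
$$s(c^\nu)=f_\nu\bigl(\exp_\GG(p_0^\nu+p_2^\nu)\bigr)\leq f_\nu(\exp_\GG p_0^\nu).$$
Regard $p_0^\nu$ as an operator on $E$. Then $\exp_\GG p_0^\nu=(e^{p_0^\nu/2})^*\GG$, and $e^{p_0^\nu/2}$ is an isometry of $E$ commuting with $T'$. The model
$$\tilde c^\nu=\bigl(1\oplus e^{-p_0^\nu/2}\oplus1\bigr)^*\check c^\nu$$
has all the required properties. \qed

\end{document}
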